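\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}

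\begin{document}

\title{Contact Loci without Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of Ein, Lazarsfeld and
Musta\c{t}\u{a} \cite{ELM} that decomposes the contact loci of an ideal
by means of a log resolution. We show that each piece of the
decomposition is a finite intersection of contact loci on the original
variety, and we read off its codimension from one determinant. The
Denef--Loeser theorem, on which the original proof rests, is neither
used nor reproved.

Let $X$ be a smooth irreducible complex variety of dimension $d$, and
put $R=\CC[[t]]$ and $R_m=R/(t^{m+1})$. We write $X_\infty$ for the
space of arcs $\Spec R\to X$, $X_m$ for the variety of jets
$\Spec R_m\to X$, and $\psi_m\colon X_\infty\to X_m$ for truncation. A
\emph{cylinder} is a set $\psi_m^{-1}(S)$ with $S\subseteq X_m$
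constructible, and its codimension is that of $S$ in $X_m$. A set of
arcs is \emph{thin} if they all lie in one proper closed subscheme of
$X$. For a nonzero ideal sheaf $\fra$, define
$\ord_\gamma(\fra)\in\NN\cup\{\infty\}$ as the $t$-adic order of the
pull-back of $\fra$ by the arc $\gamma$. The \emph{contact loci}
\[
\Cont^p(\fra)=\{\gamma\mid \ord_\gamma(\fra)=p\},\qquad
\Cont^{\ge p}(\fra)=\{\gamma\mid \ord_\gamma(\fra)\ge p\}
\]
are cylinders, locally closed and closed respectively.

Fix a log resolution of $\fra$ in the sense of \cite{ELM}. This is a
projective birational morphism $\mu\colon X'\to X$ from a smooth
variety, together with a simple normal crossing divisor
$E=E_1+\dots+E_s$, such that
\[
\fra\cdot\OO_{X'}=\OO_{X'}\Big(-\sum r_iE_i\Big),\qquad
K_{X'/X}=\sum k_iE_i
\]
with $r_i,k_i\ge0$. Here $K_{X'/X}$ is the divisor of the Jacobian
determinant of $\mu$. For $\nu\in\NN^s$ let
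$E_\nu=\bigcap_{\nu_i>0}E_i$, an empty intersection being $X'$. As in
\cite{ELM}, every nonempty $E_\nu$ is assumed connected. Put
\begin{gather*}
\Cont^\nu(E)=\{\gamma'\in X'_\infty\mid \ord_{\gamma'}(E_i)=\nu_i
\text{ for all } i\},\\
C_\nu=\mu_\infty\big(\Cont^\nu(E)\big)\subseteq X_\infty ,
\end{gather*}
where $\mu_\infty$, and likewise $\mu_m$ on jets, is composition with
$\mu$. These sets are empty when $E_\nu$ is.

The following statement contains the main theorem of \cite{ELM}
(Theorem~A there) and its more general form (Theorem~2.1 and
Corollary~2.4 there). In (i) it says slightly more, since the pieces
are locally closed and not merely constructible.

\begin{theoremalpha}\label{A}
Let $p\ge1$, and let $N_p$ be the set of $\nu\in\NN^s$ with
$\sum\nu_ir_i=p$ and $E_\nu\ne\emptyset$.
\begin{enumerate}
\item[(i)] Whenever $E_\nu\neq\emptyset$, the set $C_\nu$ is an
irreducible locally closed cylinder of codimension $\sum\nu_i(k_i+1)$.
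\item[(ii)] The $C_\nu$ with $\nu\in N_p$ are pairwise disjoint subsets
of $\Cont^p(\fra)$, and they cover it up to a thin set. If all $r_i$
are positive, then $N_p$ is finite and
\[
\Cont^p(\fra)=\bigsqcup_{\nu\in N_p}C_\nu .
\]
\item[(iii)] Each irreducible component of $\Cont^p(\fra)$ contains
exactly one of these $C_\nu$ as a dense subset. In particular,
\[
\codim\Cont^p(\fra)=\min_{\nu\in N_p}\sum\nu_i(k_i+1).
\]
\end{enumerate}
\end{theoremalpha}

The proof has two steps. First, since $\mu$ is projective, each $E_i$
is a difference of two divisors cut out by ideals on $X$. The numbers
$\nu_i$ can therefore be measured on $X$, and this gives equations for
$C_\nu$. Second, the tangent space to $\Cont^\nu(E)$ is the image of a
diagonal matrix over $R$ whose determinant has order $\sum\nu_i$, and
$\mu$ acts on tangent vectors through its Jacobian matrix, whose
determinant has order $\sum\nu_ik_i$. The codimension is the sum of
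these two orders. The general facts used are Serre's theorem on global
generation, the valuative criterion of properness, and generic
smoothness.

As in \cite{ELM}, one obtains Musta\c{t}\u{a}'s formula for the log
canonical threshold $\lct(\fra)=\min_{r_i>0}(k_i+1)/r_i$.

\begin{corollaryalpha}[\cite{Mu}]\label{B}
If $\fra$ defines a nonempty subscheme $Y\subset X$, with jet schemes
$Y_\ell\subseteq X_\ell$, then
\[
\lct(\fra)=\min_{\ell\ge0}\frac{\codim(Y_\ell,X_\ell)}{\ell+1}.
\]
\end{corollaryalpha}

For completeness we also prove the second theorem of \cite{ELM}, by an
argument independent of Theorem~\ref{A} and of resolution of
singularities. For an irreducible cylinder $C$, let $\val_C$ be the
valuation of $\CC(X)$ given by the order along a general arc of $C$.

\begin{theoremalpha}\label{C}
Let $C$ be an irreducible cylinder such that $\psi_0(C)$ is not dense
in $X$.
\begin{enumerate}
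\item[(i)] One has $\val_C=\val_W$ for an irreducible component $W$ of
$\Cont^p(\fra)$, for some nonzero ideal $\fra$ and some $p\geq1$.
\item[(ii)] One has $\val_C=q\cdot\ord_D$ for an integer $q\ge1$ and a
prime divisor $D$ on a normalized blow-up of $X$.
\end{enumerate}
\end{theoremalpha}

Let us compare with earlier work. The proof of Theorem~\ref{A} in
\cite{ELM} starts from the description of the fibres of $\mu_m$ that
underlies the motivic change of variables formula. This is due to Denef
and Loeser \cite[Lemma~3.4]{DL}; see also \cite[Lemma~9.2]{Lo}. It then
passes from jets to arcs using a compactness property of cylinders and
the surjectivity of $\mu_m$ and $\mu_\infty$, and it disposes of thin
sets by an estimate for the dimensions of jet schemes. None of these
steps is needed here. When $\mu$ is a composition of smooth blow-ups,
the fibres can be computed by hand \cite[Remark~1.6]{ELM}, and Zhu
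\cite{Zhu} relates codimensions to discrepancies by an induction over
such blow-ups. Our argument treats any log resolution in one step. It
does not describe the fibres of $\mu_m$, so it does not give the change
of variables formula itself.

Both of our steps have precedents. Budur, Fern\'andez de Bobadilla,
L\^e and Nguyen \cite[Lemma~2.3]{BFLN} use the ideal of a relatively
ample exceptional divisor to filter a contact locus by closed sets.
Taking Theorem~\ref{A} as known, they deduce by curve selection and
intersection theory that the pieces are locally closed, for suitable
resolutions of a hypersurface. What we add is that the twists of this
divisor by the $E_i$ cut out each piece exactly, which proves the
cylinder property outright. The tangent map of $\mu_\infty$ was
computed by Ein and Musta\c{t}\u{a} \cite[Theorem~1.2]{EM}. The use of
differentials in place of the Denef--Loeser theorem is due to de Fernex
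and Docampo \cite{dFD}, who obtain the codimension formula, even for
singular varieties, through embedding dimensions of local rings of the
arc scheme. In our setting a rank computation on one smooth variety of
jets is enough. For Theorem~\ref{C} we only streamline known ideas.
Part (i) shortens the arguments of \cite[Theorem~2.7]{ELM} and
\cite[Proposition~3.9]{dFEI}, and a direct proof of (ii) was given by
Ishii \cite[Example~3.9]{Is}; see also \cite[Theorem~11.5]{CdFD}.

Section~1 sets up coordinates on jet spaces. The two theorems are
proved in \S2, and the corollary in \S3.

\section{Jets and cylinders in coordinates}

All arcs and jets have complex coefficients. By \emph{coordinates} on
an affine open set $U\subseteq X$ we mean an \'etale map
$x=(x_1,\dots,x_d)\colon U\to\AAA^d$. An arc $\gamma$ on $U$ is then
the same thing as a point $\gamma(0)\in U$ together with a vector
$x(\gamma)\in R^d$ with constant term $x(\gamma(0))$, and similarly for
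jets. Thus $U_m\cong U\times\AAA^{dm}$, and the truncation maps are
locally projections with affine spaces as fibres. In particular
$\psi_m$ is surjective, and closures, irreducible components and
codimensions of cylinders may be computed at any level at which they
are defined.

The \'etale map $U_m\to R_m^d$, $\gamma\mapsto x(\gamma)$, identifies
each tangent space of $U_m$ with $R_m^d$. Explicitly, a tangent vector
at $\gamma$ is a homomorphism
\[
\OO(U)\to R_m[\epsilon]/(\epsilon^2),\qquad
f\mapsto f(\gamma)+\epsilon\,\delta(f),
\]
where $\delta$ is a derivation, and its components are the
$\delta(x_i)$. Suppose that $\mu$ maps an open set $U'\subseteq X'$
with coordinates $y$ into $U$, and let
$J=\big(\partial(x_i\circ\mu)/\partial y_j\big)$. The chain rule for
derivations shows that the differential of $\mu_m$ at $\gamma'\in U'_m$
is
\begin{equation}\label{chain}
R_m^d\longrightarrow R_m^d,\qquad u\longmapsto J(\gamma')\,u .
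\end{equation}

We need one fact about cylinders, which amounts to
\cite[Proposition~1.1]{ELM}. Here is a direct proof.

\begin{lemma}\label{generic}
Let $C$ be an irreducible cylinder and $\frb$ a nonzero ideal sheaf.
Then $\ord_C(\frb):=\min_{\gamma\in C}\ord_\gamma(\frb)$ is finite, and
the minimum is attained on a dense open subset of $C$.
\end{lemma}

\begin{proof}
The condition $\ord_\gamma(\frb)\le n$ is open, so only finiteness
needs proof. The cylinder contains a fibre $F$ of some $\psi_m$. Choose
coordinates $x$ on a neighbourhood $U$ of the point $\psi_0(F)$. A
nonzero $f\in\frb(U)$ is algebraic over $\CC(x)$, so it satisfies an
equation over $\CC[x]$ with nonzero constant term $P$, and then
$P\in\frb(U)$. As $\gamma$ runs through $F$, the vector $x(\gamma)$
runs through a product of $d$ infinite subsets of the domain $R$. The
nonzero polynomial $P$ cannot vanish on such a product.
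\end{proof}

Applied to principal ideals on open sets meeting $\psi_0(C)$, the lemma
shows that $\val_C$ is a well-defined valuation, and that it depends
only on the closure of $C$.

\section{The decomposition theorem and cylinder valuations}

We keep the notation of the Introduction, and begin by expressing the
divisors $E_i$ in terms of ideals on $X$.

\begin{lemma}\label{ideals}
There are an effective divisor $A=\sum a_iE_i$ and ideal sheaves
$\frb_0,\dots,\frb_s\subseteq\OO_X$ such that
\[
\frb_0\cdot\OO_{X'}=\OO_{X'}(-A),\qquad
\frb_i\cdot\OO_{X'}=\OO_{X'}(-A-E_i)\quad(1\le i\le s).
\]
\end{lemma}

\begin{proof}
Let $H$ be a $\mu$-ample divisor. As $X$ is smooth, $\mu_*H$ is
Cartier, and we may replace $H$ by $H-\mu^*\mu_*H$. Then every
component of $H$ is contracted by $\mu$, so it occurs in $K_{X'/X}$ and
is one of the $E_i$. Put $A=-nH$ with $n\gg0$. By Serre's theorem the
sheaves of rational functions
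\[
L_0=\OO_{X'}(-A),\qquad L_i=\OO_{X'}(-A-E_i)\quad (1\le i\le s)
\]
are generated by their direct images $\frb_i=\mu_*L_i$. A local section
of $\frb_i$ has poles only along contracted divisors. It therefore has
no pole in codimension one on $X$, and is regular. Hence $\frb_i$ is an
ideal sheaf with $\frb_i\cdot\OO_{X'}=L_i$. The case $i=0$ shows that
$A$ is effective.
\end{proof}

Write $a\cdot\nu=\sum a_i\nu_i$.

\begin{proposition}\label{equations}
The sets $C_\nu$, for $\nu\in\NN^s$, are pairwise disjoint. Their union
is the set of arcs having finite order along all of
$\frb_0,\dots,\frb_s$, and
\begin{equation}\label{eq}
C_\nu=\Cont^{a\cdot\nu}(\frb_0)\cap
\bigcap_{i=1}^s\Cont^{a\cdot\nu+\nu_i}(\frb_i).
\end{equation}
In particular $C_\nu$ is a locally closed cylinder, and every
irreducible cylinder has a dense open subset contained in a single
$C_\nu$.
\end{proposition}

\begin{proof}
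Lemma~\ref{ideals} gives the inclusion $\subseteq$ in \eqref{eq}. The
right-hand sides for different $\nu$ are disjoint, because on them
\[
\nu_i=\ord_\gamma(\frb_i)-\ord_\gamma(\frb_0).
\]
So it suffices to show that an arc $\gamma$ with finite order along all
the $\frb_i$ lies in some $C_\nu$. Since $\frb_i$ vanishes on
$\mu(E_i)$, the generic point of $\gamma$ lies in $X\setminus\mu(E)$.
Over this open set $\mu$ is proper, \'etale and birational, hence an
isomorphism. By the valuative criterion, $\gamma$ lifts to an arc on
$X'$. The generic point of the lift is outside $E$, so the lift belongs
to some $\Cont^\nu(E)$.

The last assertion follows by applying Lemma~\ref{generic} to
$\frb_0,\dots,\frb_s$.
\end{proof}

\begin{proposition}\label{codim}
If $E_\nu\ne\emptyset$, then $C_\nu$ is irreducible of codimension
$c=\sum\nu_i(k_i+1)$.
\end{proposition}

\begin{proof}
Take $m\ge c$ so large that the cylinder $C_\nu$ is defined at level
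$m$. Let $M\subseteq X'_m$ be the set of jets with order $\nu_i$ along
$E_i$ for all $i$. Then $\Cont^\nu(E)$ is the inverse image of $M$, so
$\psi_m(C_\nu)=\mu_m(M)$. We must show that $\mu_m(M)$ is irreducible
of codimension $c$ in $X_m$.

Number the divisors so that $\nu_i>0$ exactly for $i\le q$. The jets in
$M$ are centred on the smooth irreducible variety
$E_\nu^\circ=E_\nu\setminus\bigcup_{i>q}E_i$. Near a point of
$E_\nu^\circ$ choose coordinates $y$ with $E_i=\{y_i=0\}$ for $i\le q$,
on an open set that misses the other $E_i$ and maps into a coordinate
chart of $X$. There $M$ is defined by the conditions that, for
$i\le q$, the coefficients of $1,t,\dots,t^{\nu_i-1}$ in $y_i$ vanish
and that of $t^{\nu_i}$ does not. Thus $M$ is a locally trivial bundle
over $E_\nu^\circ$ whose fibre is the product of $(\CC^*)^q$ with an
affine space. It is smooth and irreducible, and in these coordinates
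its tangent space at every point is
\[
\Delta R_m^d,\qquad\text{where }\
\Delta=\diag(t^{\nu_1},\dots,t^{\nu_q},1,\dots,1).
\]

Fix a point of $M$ and extend it to an arc $\gamma'\in\Cont^\nu(E)$. By
\eqref{chain}, the differential of $\mu_m|_M$ at this point has image
$BR_m^d$, where $B=J(\gamma')\Delta$. Now
\[
\ord_t\det B=\ord_{\gamma'}(K_{X'/X})+\sum\nu_i=c .
\]
Hence $R^d/BR^d$ has length $c$. It is then killed by $t^{m+1}$, so it
equals $R_m^d/BR_m^d$. We conclude that the differential of $\mu_m|_M$
has rank $\dim X_m-c$ at every point. By generic smoothness, this rank
is the dimension of the irreducible set $\mu_m(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The two propositions give (i).

For (ii), note that $\fra$ has order $\sum\nu_ir_i$ along every arc of
$C_\nu$. By Proposition~\ref{equations}, the $C_\nu$ with $\nu\in N_p$
are therefore disjoint subsets of $\Cont^p(\fra)$, and every remaining
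arc of $\Cont^p(\fra)$ lies in the zero set $Z\neq X$ of
$\frb_0\cdots\frb_s$. By Lemma~\ref{ideals} and the surjectivity of
$\mu$ we have $Z=\mu(E)$. If all $r_i$ are positive, then $N_p$ is
finite and $\fra$ vanishes on $Z$, so no arc of $\Cont^p(\fra)$ lies in
$Z$.

For (iii), let $W$ be an irreducible component of $\Cont^p(\fra)$. By
Proposition~\ref{equations}, a dense open subset $W^\circ$ of $W$ lies
in some $C_\nu$, necessarily with $\nu\in N_p$. The closure of $C_\nu$
in $\Cont^p(\fra)$ is irreducible and contains $W$, so it equals $W$.
Any other $C_{\nu'}$ misses $W^\circ$, and so is not dense in $W$.
\end{proof}

\begin{example}
Blow up the origin of the $(x,y)$-plane, and then the point of the
exceptional curve given by the direction $y=0$. Here $(k_1,k_2)=(1,2)$.
Two ideals already determine $\nu$, since $(x,y)$ and $(x^2,y)$ cut out
$E_1+E_2$ and $E_1+2E_2$. For $\nu_1,\nu_2>0$ one finds
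\[
C_\nu=\{\gamma\mid\ord_\gamma(x)=\nu_1+\nu_2,\
\ord_\gamma(y)=\nu_1+2\nu_2\},
\]
which visibly has codimension $2\nu_1+3\nu_2$.
\end{example}

\medskip

We pass to valuations. From what precedes we use only \S1.

\begin{proof}[Proof of Theorem~\ref{C}]
(i) Let $\mathcal F$ be the family of those sets $\Cont^{\ge n}(\fra)$,
with $\fra\ne0$ and $n\ge1$, that contain $C$. It is nonempty because
$\psi_0(C)$ is not dense. It is closed under finite intersections,
because
\[
\Cont^{\ge n}(\fra)\cap\Cont^{\ge n'}(\frb)
=\Cont^{\ge nn'}(\fra^{n'}+\frb^{n}).
\]
For $T\in\mathcal F$, let $c(T)\le\codim C$ be the least codimension of
an irreducible component of $T$ containing $C$. Choose
$T=\Cont^{\ge n}(\fra)$ in $\mathcal F$ with $c(T)$ maximal, and let
$V_1,\dots,V_h$ be its components containing $C$.

We have $\ord_{V_j}\le\ord_C$ on all nonzero ideals. Suppose that for
every $j$ there is an ideal $\frc_j$ with
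$\ord_{V_j}(\frc_j)<n_j:=\ord_C(\frc_j)$. Then
$T'=T\cap\bigcap_j\Cont^{\ge n_j}(\frc_j)$ belongs to $\mathcal F$ and
contains no $V_j$. Each component of $T'$ containing $C$ is thus a
proper closed subset of some $V_j$. This gives $c(T')>c(T)$, a
contradiction.

So $\ord_V=\ord_C$ for some $V=V_j$. Since ideals extend from open
subsets to $X$, it follows that $\val_V=\val_C$. Put
$p=\ord_V(\fra)\ge n$. The set $W=V\cap\Cont^p(\fra)$ is dense in $V$,
so $\val_W=\val_C$. It is an irreducible component of $\Cont^p(\fra)$,
because $\Cont^p(\fra)\subseteq T$ and $V$ is a component of $T$.

\smallskip

(ii) Let $v=\val_C$, and choose coordinates $x$ on an affine open set
$U$ meeting $\psi_0(C)$. To compute $v$ we may replace $C$ by the
closure of $C\cap U_\infty$ in $U_\infty$. So let $C=\psi_m^{-1}(S)$,
with $S\subseteq U_m$ closed and irreducible. An arc $\gamma\in C$ is
given by a point $\sigma\in S$ and an arbitrary vector $z(t)\in R^d$,
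through
\[
x(\gamma)=\xi(\sigma,t)+t^{m+1}z(t),
\]
where $\xi\in\OO(S)[t]^d$ records the coordinates of the jet $\sigma$.

Take indeterminates $z=(z_1,\dots,z_d)$, and embed
$K=\CC(x)\subseteq\CC(X)$ in $L=\CC(S)(z,t)$ by
$x\mapsto\xi+t^{m+1}z$. If the image of a nonzero $P\in\CC[x]$ has
lowest term $Q(\sigma,z)\,t^n$ in $t$, then
\[
P(x(\gamma))\equiv Q(\sigma,z(0))\,t^n \pmod{t^{n+1}},
\]
so $v(P)=n$. Hence $v|_K$ is the restriction of the valuation $\ord_t$
of $L$.

Let $\kappa$ be the residue field of $v|_K$, and let
$N=\trdeg_\CC L$. The residue field $\CC(S)(z)$ of $\ord_t$ has
transcendence degree $N-1$ over $\CC$. Over $\kappa$ its transcendence
degree is at most $\trdeg_KL=N-d$: an algebraic relation over $K$ among
elements of the valuation ring, divided by a coefficient of least
value, reduces to a nontrivial relation over $\kappa$. Therefore
$\trdeg_\CC\kappa\ge d-1$.

Choose $f_1,\dots,f_{d-1}\in K$ of value zero with algebraically
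independent residues. Let $X''\to X$ be a normalized blow-up on which
they define a morphism to $(\PP^1)^{d-1}$. Since $v\geq 0$ on $\OO(U)$,
it has a centre on $X$, and hence a centre $D$ on $X''$. This centre
dominates $(\PP^1)^{d-1}$. It is not all of $X''$, because $v$ is
positive on functions vanishing on $\psi_0(C)$. So $D$ is a prime
divisor. The valuation ring of $v$ dominates the discrete valuation
ring $\OO_{X'',D}$ and therefore equals it, which gives
$v=q\cdot\ord_D$.
\end{proof}

\section{Application to the log canonical threshold}

The deduction of Corollary~\ref{B} follows \cite{ELM}.

\begin{proof}[Proof of Corollary~\ref{B}]
Put $\lambda=\lct(\fra)$, so that $k_i+1\ge\lambda r_i$ for all $i$.
Let $V$ be an irreducible component of
$\psi_\ell^{-1}(Y_\ell)=\Cont^{\ge\ell+1}(\fra)$. By
Proposition~\ref{equations}, a dense open subset of $V$ lies in some
$C_\nu$, and then $\sum\nu_ir_i\ge\ell+1$. Proposition~\ref{codim}
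gives
\[
\codim V\ \ge\ \sum\nu_i(k_i+1)\ \ge\ \lambda\sum\nu_ir_i\ \ge\
\lambda(\ell+1).
\]
For equality, choose $i$ with $k_i+1=\lambda r_i$, let $\nu$ be the
$i$-th unit vector, and let $\ell=r_i-1$. Then
$\psi_\ell^{-1}(Y_\ell)$ contains $C_\nu$, whose codimension is
$k_i+1=\lambda(\ell+1)$.
\end{proof}

\end{document}
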